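\documentclass[onecolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Nonseparable exact vortices of the three-dimensional Gross-Pitaevskii equation with radial nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact vortices of the three-dimensional Gross-Pitaevskii equation with a potential and a nonlinearity that are both smooth and spherically symmetric. The spherical-harmonic vortices proposed earlier for this problem are shown not to be solutions. A nonseparable similarity transformation yields repulsive vortices in a harmonic trap, with any winding number, any number of coaxial shells, and sharp existence thresholds. The lowest vortex is proved to be spectrally stable in an explicit interval. For winding numbers 1 and 2 we find closed-form solutions containing an arbitrary function, including elementary ones for attractive nonlinearity. The singly quantized form can be fitted to any smooth spherical trap.
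\end{abstract}
\maketitle

Vortices \cite{Matthews} and bright solitons \cite{Khaykovich} are basic nonlinear states of atomic Bose-Einstein condensates, and Feshbach resonances allow the interaction that shapes them to be varied in space \cite{Chin}. This freedom is also a source of exact solutions. In one dimension, a similarity transformation maps a suitably modulated Gross-Pitaevskii equation (GPE) onto one with constant coefficients \cite{Belmonte}. Wu {\it et al.} extended the method to two-dimensional vortices in a harmonic trap \cite{Wu}. Borovkova {\it et al.} found an exact two-dimensional vortex held by a repulsive nonlinearity with an anti-Gaussian profile \cite{Borovkova}.

Three-dimensional (3D) vortices are harder, because their density depends on two coordinates. For a spherical anti-Gaussian nonlinearity they are known from numerical and approximate calculations \cite{Gyro}. The closest exact result is due to Driben {\it et al.} \cite{Driben}. It is a singly quantized vortex at one value of the chemical potential, found numerically to be stable, for an anisotropic nonlinearity that diverges on the vortex axis. One may also prescribe a wavefunction and read off a generally anisotropic potential \cite{Inverse}. For the case in which both coefficients are spherically symmetric, Wang, Li and Yang proposed solutions of the form $\Phi(r)Y_{lm}(\theta,\varphi)$ \cite{Wang}. We show below that these fail for every $l\ge1$. We know of no valid exact vortex of the single-component GPE in this setting.

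In this paper we obtain such vortices in two ways. A similarity variable that mixes $r$ and $\theta$ reduces the GPE to one ordinary differential equation for every winding number. A rational ansatz gives closed forms for winding numbers 1 and 2. All results are analytical.

In the units of Ref.~\cite{Wang}, the stationary GPE is
\begin{equation}
\mu\psi=-\nabla^2\psi+g(r)|\psi|^2\psi+V(r)\psi. \label{gpe}
\end{equation}
We write $s=r\sin\theta$ and take the winding number $m\ge1$, since negative values follow by complex conjugation. ``Smooth'' means smooth on all of $\mathbb R^3$, including the origin.

The radial equation of Ref.~\cite{Wang} omits the factor $|Y_{lm}|^2$ from the cubic term. Adding further harmonics does not help. {\it On a spherical shell where $g\ne0$, a solution that is a finite sum of spherical harmonics is independent of the angles.} Let $L$ be the highest degree present. Fix a radius at which the component of degree $L$ is a nonzero homogeneous harmonic polynomial $H$. The harmonic component of degree $3L$ of $|\psi|^2\psi$ vanishes only if $x^2+y^2+z^2$ divides $H^2H^*$. This is impossible, because $x^2+y^2+z^2$ is irreducible and divides no nonzero harmonic polynomial. The other terms of Eq.~(\ref{gpe}) have degree at most $L$, so $L=0$.

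A different angular factor does not help either. Let $V$ and $g$ be continuous, and let $\psi=\Phi(r)Y(\theta,\varphi)$ be a $C^2$ solution with $|Y|$ nonconstant. Then $Y$ and $|Y|^2Y$ are linearly independent, so Eq.~(\ref{gpe}) forces $r^2g|\Phi|^2$ to be constant on the set where $\Phi\ne0$. This quantity tends to zero at the inner edge of that set, and hence $g\psi\equiv0$. A nonlinear vortex therefore cannot separate in spherical coordinates.

We instead take the similarity transformation in the form
\begin{equation}
\psi=\rho(r)U(\xi)e^{im\varphi},\qquad \xi=\Lambda(r)\sin\theta. \label{sim}
\end{equation}
Differentiation gives
\begin{equation}
\frac{r^2\nabla^2\psi}{\Lambda^2\rho\,e^{im\varphi}}=(1-\kappa\xi^2)U''+\Big(\frac1\xi-\beta\xi\Big)U'-\frac{m^2}{\xi^2}U+\frac{r^2\nabla^2\rho}{\Lambda^2\rho}U,
\end{equation}
where $\kappa=(\Lambda^2-r^2\Lambda'^2)/\Lambda^4$ and $\beta=[2\Lambda-\rho^{-2}(r^2\rho^2\Lambda')']/\Lambda^3$. If $\kappa$ and $\beta$ are constant, the radius drops out of Eq.~(\ref{gpe}) for
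\[
g=\frac{g_0\Lambda^2}{r^2\rho^2},\qquad V-\mu=\frac{\nabla^2\rho}{\rho}-\frac{E\Lambda^2}{r^2},
\]
with constants $g_0$ and $E$. The choices $(\kappa,\beta)=(0,2\omega)$, with $\omega>0$, and $(\kappa,\beta)=(1,3)$ give two smooth models:
\begin{align}
\text{I:}\quad&\rho=e^{-\omega r^2/2},&\xi&=s,&V&=\omega^2r^2,&g&=g_0e^{\omega r^2},&\mu&=E+3\omega,\\
\text{II:}\quad&\rho=\frac1{\sqrt{1+r^2}},&\xi&=\frac{2s}{1+r^2},&V&=-\frac{4E+3}{(1+r^2)^2},&g&=\frac{4g_0}{1+r^2},&\mu&=0.
\end{align}
Model I has a purely harmonic trap and the anti-Gaussian profile of Ref.~\cite{Borovkova}. Model II has a localized nonlinearity. It is a stereographic reduction of the kind used by Ding for the Yamabe equation \cite{Ding}. In both models
\begin{equation}
(PU')'=Q\Big(\frac{m^2}{\xi^2}+g_0U^2-E\Big)U,\qquad 0<\xi<b. \label{ode}
\end{equation}
Here $P=Q=\xi e^{-\omega\xi^2}$ and $b=\infty$ in model I, while $P=\xi(1-\xi^2)$, $Q=\xi$ and $b=1$ in model II. For $g_0=0$ the eigenfunctions are given by Laguerre and Jacobi polynomials:
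\begin{align*}
\text{I:}\quad&\chi_n=\xi^mL_n^m(\omega\xi^2),&E_n&=2\omega(m+2n),\\
\text{II:}\quad&\chi_n=\xi^mP_n^{(m,0)}(1-2\xi^2),&E_n&=(m+2n)(m+2n+2).
\end{align*}
Each $\chi_n$ has $n$ zeros in $(0,b)$.

For each real $c$, Eq.~(\ref{ode}) has a unique local solution $U_c=\xi^mW(\xi^2)$ with $W$ analytic and $W(0)=c$, and it depends continuously on $c$. We call it a bound state if $c\neq0$ and it is defined and bounded on $(0,b)$. For a bound state, $PU'$ has a limit at $b$ because $Q$ is integrable. The limit is zero because $1/P$ is not integrable there. Thus $|PU'|\le C\int_\xi^bQ$ near $b$, and $U'$ is bounded.

It follows that $\psi$ and $\nabla\psi$ are $O(re^{-\omega r^2/2})$ at large $r$ in model I, and $O(r^{-m-1})$ in model II. In model II, $\psi$ is Lipschitz near the circle $\xi=1$, so it is a weak solution across that circle and is smooth by elliptic regularity. Every bound state therefore gives a smooth vortex of finite norm and energy.

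We begin with repulsion, $g_0>0$. {\it In both models, for every $m\ge1$ and $n\ge0$, a bound state with exactly $n$ zeros in $(0,b)$ exists if and only if $E>E_n$.} In the harmonic trap this condition reads
\begin{equation}
\mu>\omega(3+2m+4n). \label{threshold}
\end{equation}
Only finitely many pairs $(n,m)$ occur at a given $\mu$. The vortex consists of $n+1$ shells, separated by coaxial nodal cylinders in model I and by nested nodal tori in model II.

If $\chi$ solves the linear equation with $E$ replaced by $E'$, then
\begin{equation}
[P(U'\chi-U\chi')]'=Q\,(g_0U^2+E'-E)\,U\chi. \label{wr}
\end{equation}
For $E'\ge E$, Sturm's argument shows that $\chi$ vanishes between any two zeros of $U$. If $U$ is a bound state and $\chi=\chi_n$, the Wronskian vanishes at $0$ and $b$, so these end points also count as zeros of $U$. A bound state with $n$ zeros and $E\le E_n$ would thus force $n+1$ zeros on $\chi_n$. This proves necessity.

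For sufficiency we use a shooting argument of standard type \cite{McLeod}. Let $E>E_n$. We say that $U_c$ escapes if $g_0U_c^2>E$ and $U_cU_c'>0$ at some point. By Eq.~(\ref{ode}), $|U_c|$ increases from then on and has no further zeros. A solution that does not escape obeys $g_0U_c^2\le E$ and is a bound state. Let $Z$ be the set of $c>0$ for which $U_c$ has at least $n+1$ zeros. It is open, since zeros are simple.

The set $Z$ contains all small $c$. Indeed, $\chi=\lim_{c\to0}U_c/c$ solves the linear equation and vanishes inside each of the $n+1$ nodal intervals of $\chi_n$. Except for the last interval, this is Sturm's theorem. If $\chi$ and $\chi_n$ were both positive on the last interval, $P(\chi'\chi_n-\chi\chi_n')$ would start from a nonpositive value and decrease. Since $\int^bd\xi/(P\chi_n^2)=\infty$, the ratio $\chi/\chi_n$ would become negative, a contradiction. The set $Z$ is also bounded. Equation (\ref{wr}) with $E'=E$ gives $U_c\ge c\chi$ up to the first zero of $\chi$, so for large $c$ the solution escapes without vanishing.

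Put $c_*=\sup Z$. Since $c_*\notin Z$, the solution $U_{c_*}$ has $j\le n$ zeros. It cannot escape, because nearby solutions would then escape with the same $j$ zeros. It is therefore a bound state. Choose $N$ with $E_N\ge E$, and choose $\xi_1<b$ beyond all zeros of $U_{c_*}$ and $\chi_N$. Solutions with $c$ near $c_*$ have $j$ zeros in $(0,\xi_1]$ and, by Eq.~(\ref{wr}), at most one more. Some of them belong to $Z$, so $j=n$. This completes the proof.

The reduction also allows a proof of stability. {\it In model I with $g_0>0$, the vortex with $m=1$ and $n=0$ is spectrally stable against all 3D perturbations for $5\omega<\mu\le5.2\,\omega$.} Rescale so that $2\omega=g_0=1$. Then $E=1+\epsilon$ with $0<\epsilon\le1/10$, and we take $U>0$. Since $g|\psi|^2=U^2$ is bounded, the Bogoliubov spectrum is discrete. The modes separate as
\[
\delta\psi=e^{-r^2/4}{\rm He}_k(z)\big[u_+(s)e^{i(1+q)\varphi-i\nu t}-u_-^*(s)e^{i(1-q)\varphi+i\nu^*t}\big],
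\]
where ${\rm He}_k$ is a Hermite polynomial, $k\ge0$, and we may take $q\ge0$. The vector $X=(u_+,u_-)$ obeys $({\cal H}_q+k)X=\nu\sigma_3X$ in $L^2(P\,ds)$, with $\sigma_3={\rm diag}(1,-1)$ and
\begin{equation}
{\cal H}_q=\begin{pmatrix}A_{1+q}-E+2U^2&-U^2\\-U^2&A_{1-q}-E+2U^2\end{pmatrix},\qquad A_j=-\partial_s^2-\Big(\frac1s-s\Big)\partial_s+\frac{j^2}{s^2}.
\end{equation}

It suffices to find, for each $q$, a real $\Omega$ with ${\cal H}_q-\Omega\sigma_3\ge0$. If $\nu$ is not real, the expectation values of ${\cal H}_q+k$ and $\sigma_3$ in $X$ both vanish. The nonnegative operator ${\cal H}_q+k-\Omega\sigma_3$ then annihilates $X$, so $(\nu-\Omega)X=0$ and $X=0$.

We use the standard fact that a scalar Sturm-Liouville operator is nonnegative if it maps some positive function to a nonnegative one. Thus $A_1-E+U^2\ge0$, which gives ${\cal H}_0\ge0$. Moreover ${\cal H}_q\ge{\cal H}_0$ for $q\ge2$. As for a uniform nonlinearity \cite{Kollar}, only $q=1$ remains.

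Let $\eta=\epsilon s^2/(4+\epsilon s^2)$. For $h=s^j(1-\eta)^{\alpha/2}$ one finds
\begin{equation}
\frac{A_jh}{h}=j-\alpha\eta+\frac{\alpha\epsilon}{4}(1-\eta)\big[2j+2-(2+\alpha)\eta\big]. \label{trial}
\end{equation}
The case $j=\alpha=1$ shows that $h_1=\sqrt{E\eta}$ satisfies $A_1h_1+h_1^3\le Eh_1$. On a maximal interval where $h_1>U$, the Wronskian $P(h_1'U-h_1U')$ would be strictly increasing. But it is nonnegative at the left end and nonpositive at the right end. Hence $U^2\ge E\eta$. The case $j=2$, $\alpha=4/3$ now gives
\[
\frac{A_2h}{h}+\frac32U^2-2E\ \ge\ \eta\Big(\frac16-\frac{29}{18}\epsilon+\frac{10}{9}\epsilon\eta\Big)\ \ge\ 0.
\]
Consequently
\[
{\cal H}_1-E\sigma_3=\begin{pmatrix}A_2+\frac32U^2-2E&0\\0&A_0\end{pmatrix}+U^2\begin{pmatrix}1/2&-1\\-1&2\end{pmatrix}\ge0,
\]
and all frequencies are real.

We turn to attraction, $g_0<0$. {\it In model II, for every $m\ge1$, a nodeless bound state exists if and only if $E<m(m+2)$.} Necessity follows by integrating Eq.~(\ref{wr}) with $\chi=\chi_0$. For sufficiency, parametrize the unit three-sphere by $(\xi e^{i\varphi},\sqrt{1-\xi^2}\,e^{i\vartheta})$. Equation (\ref{ode}) is then $-\nabla_{S^3}^2u+g_0|u|^2u=Eu$ for $u=U(\xi)e^{im\varphi}$. On such functions the form $\int(|\nabla u|^2-E|u|^2)$ is coercive for $E<E_0=m(m+2)$. Since $H^1(S^3)$ embeds compactly in $L^4$, the form has a minimizer with $\int|u|^4=1$ and $U\ge0$. A multiple of it solves the equation. It is smooth by elliptic regularity, and $U>0$ by uniqueness for Eq.~(\ref{ode}).

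For $m=1$ and $2$ the GPE can be solved in closed form. In the spirit of truncated pole expansions \cite{WTC}, we let the angular dependence have a pole that moves with the radius:
\begin{equation}
\psi=\frac{f(r)}{r}\,\frac{\sin^m\theta\;e^{im\varphi}}{1-v(r)\sin^2\theta},\qquad f>0,\quad 0<v<1\quad(r>0). \label{rat}
\end{equation}
Rational profiles of a related kind are known for the radial cubic wave equation in higher dimensions \cite{Glogic}.

Put $\sigma=\sin^2\theta$ and $M=v\sigma/(1-v\sigma)$, so that $\partial_rM=(v'/v)M(1+M)$. On $\sin^m\theta\,e^{im\varphi}h(\sigma)$ the angular Laplacian replaces $h$ by
\[
4\sigma(1-\sigma)h''+[4(m+1)-(4m+6)\sigma]h'-m(m+1)h.
\]
With $h=1+M$ and $\Gamma=r^2v'^2/v^2-4(1-v)$, we obtain
\begin{align}
\frac{r^2\nabla^2\psi}{\psi}&=\frac{r^2f''}{f}-(m+1)(m-4v)+\Big[\frac{r^2(f^2v')'}{f^2v}+4(m+3)v-4m-6\Big]M+2\Gamma M^2,\label{lap}\\
r^2|\psi|^2&=f^2v^{-m}M^m(1+M)^{2-m}.\label{den}
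\end{align}
For $m\ge3$ the density (\ref{den}) is not a polynomial in $M$, so the ansatz fails unless $g=0$. For $m=1,2$ it equals $f^2v^{-m}[M^2+(2-m)M]$, and we can match the coefficients of $M^0$, $M^2$ and $M$. Write $f=av^{2-m}$. {\it For $m=1,2$, the function (\ref{rat}) solves Eq.~(\ref{gpe}) if and only if}
\begin{gather}
V-\mu=\frac{f''}{f}-\frac{(m+1)(m-4v)}{r^2},\qquad g=\frac{2v^m\Gamma}{f^2},\label{Vg}\\
r^2(a^2v')'=a^2v\,[12m-10-(12m-4)v].\label{con}
\end{gather}
These are three conditions on four functions, so one function is free. For increasing $v$, Eq.~(\ref{con}) integrates to
\begin{equation}
a^2=\frac1{v'}\exp\int\frac{v\,[12m-10-(12m-4)v]}{r^2v'}\,dr. \label{quad}
\end{equation}

{\it Let $v=r^2w(r)$ with $w$ smooth and positive, and let $v'>0$ for $r>0$. Suppose that $v(\infty)$ lies in $(1/4,1)$ for $m=1$, or in $(7/10,1)$ for $m=2$. Then Eqs.~(\ref{rat}), (\ref{Vg}) and (\ref{quad}) give smooth $V$ and $g$ and a smooth vortex whose density has finite moments of all orders.}

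The integrand in Eq.~(\ref{quad}) is $(6m-5)/r$ plus a smooth odd function. Hence $f=r^{m+1}\phi$ with $\phi$ smooth, even and positive, and
\begin{equation}
\psi=\frac{(x+iy)^m\phi}{1-ws^2},\qquad V-\mu=\frac{\phi''}{\phi}+2(m+1)\Big(\frac{\phi'}{r\phi}+2w\Big),\qquad g=\frac{2w^m}{\phi^2}\Big(\frac{4w'}{rw}+\frac{w'^2}{w^2}+4w\Big). \label{smooth}
\end{equation}
All three are smooth. For the decay, set $J=a^2v'$. By Eq.~(\ref{con}) there are $R,\delta>0$ such that $J'\le-\delta a^2/r^2=-\delta J/(r^2v')$ for $r\ge R$. The Schwarz inequality and $v<1$ give $\int_R^rdr/(r^2v')\ge\ln^2(r/R)$, so $J$ decays faster than any power. Therefore $\int_R^\infty r^ka^2dr\le-\delta^{-1}\int_R^\infty r^{k+2}J'dr<\infty$ for every $k$. Since $r^2|\psi|^2\le Ca^2$, the claim follows.

Two special choices make everything elementary, and their localization is evident. The pair $v=r^2/(1+r^2)$, $a=r^{3m-3}(1+r^2)e^{-3r^2/4}$ satisfies Eq.~(\ref{con}). For $m=1,2$ it gives
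\begin{equation}
\psi=\frac{(x+iy)^m(1+r^2)^m}{1+z^2}\,e^{-3r^2/4},\qquad V=\frac94r^2+\frac{8m^2}{1+r^2},\qquad g=-\frac{8e^{3r^2/2}}{(1+r^2)^{3m}},\qquad\mu=9m-\frac32.
\end{equation}
This is an attractive vortex in a harmonic trap with a central plug.

The pair $v=c_mr^2/(1+r^2)^2$, $a^2\propto r^{6m-6}(1+r^2)^{7-6m}$ satisfies Eq.~(\ref{con}) for $c_1=2$ and $c_2=16/5$. It gives two members of model II, with $\mu=0$ and a bounded, localized attraction:
\begin{align}
\psi&=\frac{(x+iy)\sqrt{1+r^2}}{(1+r^2)^2-2s^2},&V&=\frac1{(1+r^2)^2},&g&=-\frac{32}{1+r^2},\\
\psi&=\frac{(x+iy)^2}{\sqrt{1+r^2}\,\big[(1+r^2)^2-\frac{16}5s^2\big]},&V&=\frac{17}{5(1+r^2)^2},&g&=-\frac{8192}{125(1+r^2)}.
\end{align}
The potential is a barrier in both cases, so these vortices are bound by the nonlinearity alone.

The free function can instead be used to prescribe the trap. {\it For every smooth radial $V$ and every $\mu<\inf V$, there is a smooth radial $g$ for which Eq.~(\ref{gpe}) has a smooth normalizable vortex of the form (\ref{rat}) with $m=1$.} This includes the harmonic trap and free space.

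For $m=1$, put $f=av=r^2\phi$. Equation (\ref{con}) and the first of Eqs.~(\ref{Vg}) are then equivalent to
\begin{equation}
a''=(V-\mu)a,\qquad -\phi''-\frac4r\phi'+(V-\mu)\phi=\frac{8\phi^2}{a}. \label{five}
\end{equation}
Take $a(0)=1$ and $a'(0)=0$, so that $a$ is smooth, even, and nondecreasing for $r\ge0$. The second equation is a radial equation in five dimensions. Radial functions in $H^1(\mathbb R^5)$ embed compactly in $L^p$ for $2<p<10/3$ \cite{Strauss}. Hence $\int[|\nabla\phi|^2+(V-\mu)\phi^2]\,d^5x$ has a nonnegative radial minimizer under the constraint $\int a^{-1}|\phi|^3d^5x=1$. A multiple of it solves Eq.~(\ref{five}). It is smooth by elliptic regularity and positive by the maximum principle.

It remains to show that $v=r^2\phi/a$ stays below 1. Equation (\ref{con}) gives
\[
[a^2(r^2v'-2rv)]'=-8a^2v^2-4raa'v<0,
\]
so $\dot v<2v$, where the dot denotes $r\,d/dr$. The same equation reads
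\[
\ddot v=(1-2ra'/a)\dot v+2v-8v^2.
\]
Wherever $\dot v>0$ we thus have $\ddot v\le4v-8v^2$, and $I=\frac12\dot v^2-2v^2+\frac83v^3$ is nonincreasing. A maximal interval with $\dot v>0$ begins either at $r=0$, where $I=0$, or at a critical point with $\ddot v\ge0$, where $v\le1/4$ and $I<0$. So $I\le0$ on every such interval, and $v\le3/4$ everywhere. Equation (\ref{smooth}) with $w=\phi/a$ now gives smooth $\psi$ and $g$. The norm is finite because $|\psi|\le4r\phi$ and $\phi\in L^2(\mathbb R^5)$. This $g$ is attractive wherever $v'=0$, but the argument does not control its sign or growth at large $r$.

In summary, the 3D GPE with smooth radial coefficients has no separable nonlinear vortices, but it has exact nonseparable ones. Vortices of every winding number follow from a single ordinary differential equation, and in a harmonic trap they exist precisely above the thresholds (\ref{threshold}). For $m=1,2$ there are closed forms with an arbitrary function. We have not obtained closed forms for $m\ge3$, or an exact vortex that combines a harmonic trap with a localized nonlinearity. Stability has been established only for the lowest repulsive vortex in the stated interval.

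\end{document}
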